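\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\Pb}{\overline P}
\newcommand{\rK}{\widetilde K}
\newcommand{\cRep}{\mathcal{R}ep}
\newcommand{\cBla}{\mathcal{B}la}
\newcommand{\rRep}{\widetilde{\mathrm{Rep}}}
\newcommand{\Bla}{\mathrm{Bla}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
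\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[$K$-theory of regular algebras]{The $K$-theory of the regular algebra of a quiver over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any ring and let $E$ be any quiver. We decompose every $K$-group of the regular algebra $Q_R(E)=L_R(E)\Sigma^{-1}$ into a term given by the adjacency matrix, a Nil term, and the reduced $K$-theory of the localized path algebra $P_R(E)\Sigma^{-1}$. When $R$ is commutative, or coherent on one side, we prove that this localization is stably flat and identify the last term with a $K$-group of representations. The formula of Ara and Brustenga for finite quivers over a field thereby extends to all quivers over regular Noetherian rings, and over a field we make it fully explicit. The extension to all rings is false: for each $m\ge2$ it fails in degree $m$ for a finitely presented algebra of finite global dimension, although the Nil terms vanish.
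\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $k$ be a field and $d\ge 2$. The Leavitt algebra $L(1,d)$ is obtained from the free algebra $k\langle x_1,\dots,x_d\rangle$ by inverting the row $(x_1,\dots,x_d)$. Inverting also the square matrices over the free algebra with invertible constant term produces a simple von Neumann regular ring \cite{AGP}, whose $K_1$ was found by Ara \cite{Ara04}. Ara and Brustenga carried this construction over to quivers \cite{AB07}. For a finite quiver $E$ they proved \cite[Theorem 7.5]{AB10} that the resulting \emph{regular algebra} $Q_k(E)$ satisfies
\begin{equation}\label{eq:AB}
K_n(Q_k(E))\cong K_n(L_k(E))\oplus \Bla_{n-1}(P_k(E))\qquad(n\ge1).
\end{equation}
Here $P_k(E)$ is the path algebra, $L_k(E)$ is the Leavitt path algebra, and $\Bla_*$ is the $K$-theory of Blanchfield modules. Their proof uses that these algebras are hereditary.

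The $K$-theory of Leavitt path algebras is known far more generally: for row-finite quivers over arbitrary rings \cite{ABC}, for countable quivers over fields \cite{GRTW}, and, in its homotopy invariant form, for Cuntz--Pimsner rings \cite{Les}. We know of no corresponding extension of \eqref{eq:AB}. In this paper we give one with no hypothesis on the quiver, the coefficient ring or the degree. We also examine how far the description by Blanchfield modules remains valid.

\medskip

Throughout, $R$ is an associative unital ring and $E=(E^0,E^1,r,s)$ is a quiver of any cardinality. A vertex is \emph{regular} if it emits a finite nonzero number of arrows, and $E^0_{\rm reg}$ is the set of regular vertices. The ring $L=L_R(E)$ is generated over $R$ by elements $p_v$ $(v\in E^0)$ and $e,\ol e$ $(e\in E^1)$, which commute with $R$, subject to the following relations.
\begin{itemize}
\item[(V)] The $p_v$ are orthogonal idempotents.
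\item[(E)] $e=p_{s(e)}ep_{r(e)}$ and $\ol e=p_{r(e)}\ol ep_{s(e)}$.
\item[(CK1)] $\ol ef=\delta_{e,f}\,p_{r(e)}$ for $e,f\in E^1$.
\item[(CK2)] $q_v:=p_v-\sum_{s(e)=v}e\ol e$ is zero for $v\in E^0_{\rm reg}$.
\end{itemize}
Let $P=P_R(E)$ and $\Pb=P_R(\ol E)$ be the path algebras on the arrows $e$ and on the reversed arrows $\ol e$. Both have an augmentation $\epsilon$ onto $A=\bigoplus_vRp_v$. Let $\Sigma$ be the set of endomorphisms $\sigma$ of the modules $P\otimes_AV$, with $V$ finitely generated projective over $A$, such that $A\otimes_P\sigma$ is invertible. The universal localizations $\Lambda=P\Sigma^{-1}$ and $Q_R(E)=L\Sigma^{-1}$ complete the diagram
\[
\begin{CD}
A @>>> P @>>> \Lambda\\
@VVV @VVV @VVV\\
\Pb @>>> L @>>> Q_R(E).
\end{CD}
\]
For a finite quiver over a field, $\Lambda$ is the algebra of rational series and $Q_R(E)$ is the algebra in \eqref{eq:AB}.

We write $K$ for the nonconnective $K$-theory spectrum. For an object augmented over $A$ we write $\rK$ for the fibre of the augmentation, so that $K\simeq K(A)\oplus\rK$. Let $N_E$ be the $E^0\times E^0_{\rm reg}$ matrix whose $(w,v)$ entry counts the arrows from $v$ to $w$, and put
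\[
\cH(R,E)=\operatorname{cofibre}\bigl(1-N_E\colon K(R)^{(E^0_{\rm reg})}\to K(R)^{(E^0)}\bigr).
\]
Let $\cRep$ be the exact category of $\Pb$-modules which are finitely generated projective over $R$ and on which almost all arrows act as zero. It is augmented by the forgetful functor, and we put $\rRep_n=\rK_n(\cRep)$. Let $\cBla$ be the category of direct summands of cokernels of maps in $\Sigma$, and put $\Bla_n=K_n(\cBla)$. This agrees with the notation in \eqref{eq:AB}, by \cite[Proposition 7.3]{AB10}.

Theorem \ref{thm:main} states that, for every $R$, every $E$ and every $n\in\Z$,
\[
K_n(Q_R(E))\cong \pi_n\cH(R,E)\oplus\rK_n(\Pb)\oplus\rK_n(\Lambda).
\]
It also states that a natural map $\rRep_{n-1}\to\rK_n(\Lambda)$ is bijective whenever $R$ is commutative, left coherent or right coherent. In particular, \eqref{eq:AB} holds for all quivers and all degrees over any regular Noetherian ring. Over a field we obtain
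\[
K_n(Q_k(E))\cong K_n(L_k(E))\oplus\bigoplus_{f\neq x}K_{n-1}(k[x]/(f))^{(c)}\oplus\bigoplus_DK_{n-1}(D)^{(\kappa)},
\]
where $f$ runs over monic irreducible polynomials, $D$ runs over \emph{all} finite-dimensional division $k$-algebras, and the cardinals $c,\kappa$ are read off from the strongly connected components of $E$.

One would like \eqref{eq:AB} to hold over every ring, at least when the Nil terms $\rK(P)$ and $\rK(\Pb)$ vanish. Under that assumption it does hold for $n\le1$. Theorem \ref{thm:counter} shows that it can fail in any prescribed degree $n\ge2$, even as an abstract isomorphism of groups. We do not characterize the rings for which it holds.

\medskip

For a single loop over a commutative ring, the relation between $\rRep$ and $\Lambda$ is Grayson's theorem \cite{Gra}. Sheiham \cite{She} proved its $K_1$ form over any ring. Ranicki and Sheiham \cite[Theorem 5]{RS} computed the higher $K$-theory of the analogous localization of a free group ring, \emph{assuming} that it is stably flat. We prove that assumption for commutative and for coherent coefficients, and disprove it in general (Remark \ref{rem:RS}). Other localizations that are not stably flat were found in \cite{NRS}. Our use of triangular matrix rings follows the classical projective line argument and the work of Land and Tamme \cite{LT}; see also \cite{KK}. More specific debts are recorded where they occur.

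Section 2 collects the facts on localization that we need. Section 3 computes the effect on $K$-theory of adjoining the elements $\ol e$ to a suitable $P$-ring. Section 4 relates $\Lambda$ to representations and proves stable flatness. Section 5 counts simple representations over a field, and Section 6 constructs the counterexamples. The main theorems are deduced in Section 7.

\section{Localization sequences}

Our rings have a distinguished family of orthogonal idempotents with $S=\bigoplus_{i,j}p_iSp_j$, and homomorphisms respect these families. Such a ring is the directed union of its unital corners. Modules are unitary left modules unless we say otherwise.

We use the standard properties of $K$ \cite{Sch,BGT}. It is additive, commutes with filtered colimits, is invariant under idempotent completion, and takes Verdier quotients to fibre sequences. Triangulated categories always carry their natural dg enhancements. The $K$-theory of an exact category is that of its bounded derived category, and the $K$-theory of a triangular matrix ring is that of its diagonal.

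Let $\cX$ be a set of perfect complexes over $S$. Write $\langle\cX\rangle$ and $\Loc(\cX)$ for the thick and the localizing subcategory it generates. Call $Y$ \emph{local} if $\RHom(X,Y)=0$ for all $X\in\cX$. We recall three facts from \cite[\S\S1--2]{Nee}.
\begin{itemize}
\item Every $Y$ lies in an essentially unique triangle $\Gamma Y\to Y\to Y^{\rm loc}$ with $\Gamma Y\in\Loc(\cX)$ and $Y^{\rm loc}$ local.
\item For perfect $Y_0$ and $Y$, the morphisms $Y_0\to Y$ in $\Perf(S)/\langle\cX\rangle$ are the morphisms $Y_0\to Y^{\rm loc}$ in the derived category.
\item A morphism from a perfect complex to an object of $\Loc(\cX)$ factors through an object of $\langle\cX\rangle$.
\end{itemize}

\begin{lem}\label{lem:recog}
Let $S\to S'$ be a homomorphism such that each $S'p_i$ is local and the cone of each $Sp_i\to S'p_i$ lies in $\Loc(\cX)$. Then $\Perf(S)/\langle\cX\rangle\to\Perf(S')$ is an equivalence up to direct summands. Hence $K(\langle\cX\rangle)\to K(S)\to K(S')$ is a fibre sequence.
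\end{lem}

\begin{proof}
For $X\in\cX$, adjunction gives $\RHom_{S'}(S'\Lo_SX,S'p_i)=0$ for all $i$. So the perfect complex $S'\Lo_SX$ is zero, and the functor is defined. By hypothesis $(Sp_j)^{\rm loc}=S'p_j$. The graded group of morphisms from $Sp_i$ to $Sp_j$ in the quotient is therefore $p_iS'p_j$, placed in degree zero. Thus the functor is fully faithful on generators, and its image generates.
\end{proof}

\begin{lem}\label{lem:exact}
Let $\mathcal E$ be a full subcategory of $S$-modules, closed under extensions and direct summands, whose objects have resolutions of length at most one by finitely generated projectives. Then $\mathrm D^b(\mathcal E)\to\Perf(S)$ is fully faithful. Hence $K(\mathcal E)\simeq K(\langle\mathcal E\rangle)$.
\end{lem}

\begin{proof}
We must compare $\Ext^i_{\mathcal E}$ with $\Ext^i_S$. They agree for $i\le1$, and $\Ext_S^i$ vanishes on $\mathcal E$ for $i\ge2$. It follows that $\Ext^1_{\mathcal E}(M,-)$ takes admissible epimorphisms to surjections. So every Yoneda product of two classes of degree one is zero in $\mathcal E$, and $\Ext^i_{\mathcal E}=0$ for $i\ge2$.
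\end{proof}

Now let $\cX$ consist of the cones of a set $\Sigma$ of maps between finitely generated projectives, and put $\Lambda=S\Sigma^{-1}$. The \emph{derived localization} $F$ is the dg ring of morphisms between the $Sp_i$ in $\Perf(S)/\langle\cX\rangle$. Thus $Fp_i=(Sp_i)^{\rm loc}$, and $K(\langle\cX\rangle)\to K(S)\to K(F)$ is a fibre sequence. Neeman and Ranicki \cite{NR} proved that $H_jF=0$ for $j<0$ and $H_0F=\Lambda$; see \cite{BS} for several objects. The localization is \emph{stably flat} if $\Tor_j^S(\Lambda,\Lambda)=0$ for all $j>0$. For a $\Lambda$-bimodule $M$, let $HH_0(\Lambda,M)$ be the quotient of $M$ by the span of the elements $\lambda z-z\lambda$.

\begin{lem}\label{lem:derived}
The localization is stably flat if and only if $H_jF=0$ for all $j>0$, and then $K(F)\simeq K(\Lambda)$.

In general, let $m\ge2$ and suppose that $\Tor^S_j(\Lambda,\Lambda)=0$ for $0<j<m$; this always holds for $m=2$. Then $K_n(F)\to K_n(\Lambda)$ is bijective for $n<m$, and there is an exact sequence
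\[
K_{m+1}(F)\to K_{m+1}(\Lambda)\to HH_0\bigl(\Lambda,\Tor_m^S(\Lambda,\Lambda)\bigr)\to K_m(F)\to K_m(\Lambda)\to0.
\]
\end{lem}

\begin{proof}
The functor $\Lambda\Lo_S-$ kills $\Loc(\cX)$, so $\Lambda\Lo_SF\simeq\Lambda$. Applying it to the triangle $\tau_{\ge1}F\to F\to\Lambda$ gives
\[
\Tor_j^S(\Lambda,\Lambda)\cong H_{j-1}(\Lambda\Lo_S\tau_{\ge1}F)\qquad(j\ge1).
\]
If $\tau_{\ge1}F$ has no homology below degree $i$, the right side vanishes for $j\le i$. For $j=i+1$ it is $\Lambda\otimes_SH_iF=H_iF$, since $S\to\Lambda$ is a ring epimorphism. This proves the first assertion. Under the hypothesis of the second, it shows that $H_jF=0$ for $0<j<m-1$ and that $H_{m-1}F\cong\Tor_m^S(\Lambda,\Lambda)$ as bimodules.

For such a dg ring, the fibre of $K(F)\to K(H_0F)$ has no homotopy below degree $m$, and its $\pi_m$ is $HH_0(H_0F,H_{m-1}F)$. This is a theorem of Waldhausen \cite[Propositions 1.1, 1.2]{Wal2}, together with \cite[Theorem 9.53]{BGT} for nonpositive degrees. The second assertion follows.
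\end{proof}

\section{Leavitt algebras over augmented rings}

From now on $F$ is the derived localization of $P$ at $\Sigma$. We treat $P$ and $\Lambda$ together, using only the following property.

\begin{defi}
An \emph{admissible ring} is a homomorphism $P\to S$, together with an extension $\epsilon\colon S\to A$ of the augmentation, such that
\[
0\longrightarrow\bigoplus_{e\in E^1}p_{r(e)}S\xrightarrow{\ (y_e)\mapsto\sum ey_e\ }S\xrightarrow{\ \epsilon\ }A\longrightarrow0
\]
is exact. We let $C_S$ be the ring obtained from $S$ by adjoining elements $\ol e$ that commute with $R$ and satisfy (E) and (CK1). We let $L_S$ be its quotient by (CK2).
\end{defi}

Clearly $P$ is admissible and $L_P=L$. For finite $E$, the algebra of formal power series on $E$ is also admissible.

\begin{lem}\label{lem:adm}
The ring $\Lambda$ is admissible, and $L_\Lambda=Q_R(E)$.
\end{lem}

\begin{proof}
The augmentation inverts $\Sigma$. So it extends to $\Lambda$, and $A\Lo_PF\simeq A$. The resolution $0\to\bigoplus_ep_{r(e)}P\to P\to A\to0$ of right modules then gives a triangle $\bigoplus_ep_{r(e)}F\to F\to A$. Its homology sequence in degree zero is the required sequence, because $H_1A=0$. The rings $L_\Lambda$ and $L\Sigma^{-1}$ have the same universal property.
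\end{proof}

Fix an admissible ring $S$ and write $T=C_S$. For subalgebras of power series over a field, the next normal form appears in \cite{AGP,AB07}.

\begin{lem}\label{lem:normal}
Multiplication $S\otimes_A\Pb\to T$ is bijective. In $T$ we have $S\cap\Pb=A$, and $M=\Pb+S$ is a $\Pb$-$S$-bimodule.
\end{lem}

\begin{proof}
If $y=\epsilon(y)+\sum ey_e$, then $\ol ey=\ol e\epsilon(y)+y_e$. By induction on length, $\Pb S\subseteq\Pb+S$. So $M$ is a bimodule and $S\Pb$ is a subring, necessarily equal to $T$.

Put $W=S\otimes_A\Pb$. Admissibility gives $W=\Pb\oplus\bigoplus_eeW$, with $e\colon p_{r(e)}W\to eW$ bijective. Let $\ol e$ act on $\Pb$ by left multiplication, and on $fW$ by $\ol e(fw)=\delta_{e,f}p_{r(e)}w$. These operators commute with $R$ and satisfy (E) and (CK1), so $W$ is a $T$-module. The map $z\mapsto\sum_vz\cdot(p_v\otimes p_v)$ takes $yb$ to $y\otimes b$ for $y\in S$ and $b\in\Pb$. Hence multiplication is injective. Finally $S\cap\Pb=A$, because $A$ is a bimodule summand of both $S$ and $\Pb$.
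\end{proof}

In the language of \cite{LT}, the triple $(S,\Pb,M)$ is a Milnor context. The next proof is their construction, made explicit in this case.

\begin{prop}\label{prop:cohn}
The inclusions induce an equivalence
\[
K(A)\oplus\rK(\Pb)\oplus\rK(S)\simeq K(T).
\]
\end{prop}

\begin{proof}
Consider the following ring, its two columns, and their quotient:
\[
\Omega=\begin{pmatrix}\Pb&M\\0&S\end{pmatrix}\subseteq M_2(T),\quad
\Omega_1=\binom{\Pb}{0}\subseteq\Omega_2=\binom MS,\quad X=\binom{M/\Pb}{S}.
\]
Then $X$ is an $\Omega$-$A$-bimodule and each $Xp_v$ is perfect. Let $\cX=\{Xp_v\}$. For an $\Omega$-module $Y=\binom{Y_1}{Y_2}$, the complex $\RHom(Xp_v,Y)$ is $p_vY_2\to p_vY_1$, with differential given by $p_v\in M$.

For $Y=Xp_w$ this differential is $p_vSp_w\to p_v(M/\Pb)p_w$, which is surjective with kernel $p_vAp_w$. Hence $X\otimes_A-$ is an equivalence $\Perf(A)\simeq\langle\cX\rangle$. For $Y=\binom TTp_w$ the differential is the identity, so this module is local.

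By Lemma \ref{lem:normal}, multiplication gives an isomorphism
\[
X\otimes_A\Pb=\binom{(S/A)\otimes_A\Pb}{S\otimes_A\Pb}\cong\binom{T/\Pb}{T}.
\]
The cokernels of $\Omega_1\to\binom TT$ and $\Omega_2\to\binom TT$ are therefore $X\otimes_A\Pb$ and $X\otimes_A(\Pb/A)$. Both are direct sums of modules in $\cX$. Lemma \ref{lem:recog} now gives a fibre sequence
\[
K(A)\longrightarrow K(\Omega)=K(\Pb)\oplus K(S)\longrightarrow K(T).
\]
Apply additivity to $0\to\Omega_1\to\Omega_2\to X\to0$. It shows that the first map is $(-i,j)$, where $i$ and $j$ are induced by the inclusions of $A$. Both are split injective, and the result follows.
\end{proof}

\begin{theor}\label{thm:LS}
For every admissible ring $S$ there is an equivalence, natural in $S$,
\[
K(L_S)\simeq\cH(R,E)\oplus\rK(\Pb)\oplus\rK(S).
\]
\end{theor}

\begin{proof}
In $T$ the $q_v$ are orthogonal idempotents, and $q_ve=0=\ol eq_v$ for every arrow $e$. Hence
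\[
Tq_v=Sq_v,\qquad q_vT=q_v\Pb,\qquad q_vTq_w=\delta_{v,w}Rq_v.
\]
So the kernel $I$ of $T\to L_S$ consists of the finite sums
\[
\sum_\beta y_\beta q_{r(\beta)}\ol\beta=\sum_\beta\Bigl(y_\beta\ol\beta-\sum_{s(e)=r(\beta)}y_\beta e\,\ol{\beta e}\Bigr),
\]
where $\beta$ runs over the paths ending at regular vertices and $y_\beta\in Sp_{r(\beta)}$. As in \cite[Proposition 4.1]{AB10}, look at a shortest $\beta$ with $y_\beta\ne0$. The coefficient of $\ol\beta$ in the normal form of the sum is $y_\beta$, so the sum is nonzero. Thus $Rq_v\cong R$, and $I\cong\bigoplus_\beta Tq_{r(\beta)}$ as a left module.

Since $q_vL_S=0$, Lemma \ref{lem:recog} applies with $\cX=\{Tq_v\}$. It gives a fibre sequence
\[
K(R)^{(E^0_{\rm reg})}\longrightarrow K(T)\longrightarrow K(L_S).
\]
There is an isomorphism of $T$-$R$-bimodules
\[
Tp_v\cong Tq_v\oplus\bigoplus_{s(e)=v}Tp_{r(e)}.
\]
So the first map is $1-N_E$ followed by $K(A)\to K(T)$. Proposition \ref{prop:cohn} now identifies its cofibre. The displayed isomorphism is induced from the case $S=P$, which gives naturality.
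\end{proof}

\section{Representations and stable flatness}

Let $B=\bigoplus_eRe$ be the $A$-bimodule spanned by the arrows; it is projective on both sides. An object of $\cRep$ is the same as a finitely generated projective $A$-module $V$ with an $A$-linear map $a\colon V\to B\otimes_AV$, by the rule $a(z)=\sum_ee\otimes\ol ez$. It determines an endomorphism $1-a\in\Sigma$ of $P\otimes_AV$.

\begin{lem}\label{lem:lin}
Up to adding identity maps and composing with isomorphisms, every $\sigma\in\Sigma$ has the form $1-a$ with $(V,a)\in\cRep$. Moreover, $\cBla$ is an exact category and $K(\cBla)\to K(P)\to K(F)$ is a fibre sequence.
\end{lem}

\begin{proof}
We may assume that $\sigma$ is a matrix acting on a finite sum of modules $Pp_v$, and that $\epsilon(\sigma)=1$. Elementary operations take
\[
\begin{pmatrix}1-b-cd&0\\0&1\end{pmatrix}\quad\text{to}\quad\begin{pmatrix}1-b&-c\\-d&1\end{pmatrix}.
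\]
Repeating this step, which is Higman's trick, removes all paths of length greater than one. This proves the first assertion.

Maps in $\Sigma$ are injective, as one sees from the terms of lowest degree. An extension of two of their cokernels is the cokernel of a triangular map in $\Sigma$. So Lemma \ref{lem:exact} applies to $\cBla$.
\end{proof}

Consider the ring
\[
\Theta=\begin{pmatrix}A&A\oplus B\\0&A\end{pmatrix}\subseteq M_2(P),
\]
with columns $\Theta_1,\Theta_2$. A $\Theta$-module is a column $\binom{Y_1}{Y_2}$ with $A$-linear maps $\tau\colon Y_2\to Y_1$ and $\mu\colon B\otimes_AY_2\to Y_1$. For $(V,a)\in\cRep$, let $X(V,a)$ be the module $\binom{B\otimes V}{V}$ with $\tau=a$ and $\mu=1$. It has the natural resolution
\begin{equation}\label{eq:res}
0\longrightarrow\Theta_1\otimes_AV\longrightarrow\Theta_2\otimes_AV\longrightarrow X(V,a)\longrightarrow0,
\end{equation}
whose first map is $z\mapsto(z,-a(z))$ on the first row.

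The functor $X$ identifies $\cRep$ with the category of modules for which $\mu$ is bijective and $Y_2$ is finitely generated projective. This category satisfies the hypotheses of Lemma \ref{lem:exact}. Put $\mathcal U=\langle X(\cRep)\rangle$. Then $K(\mathcal U)\simeq K(\cRep)$, and every object of $\mathcal U$ is a summand of $X(V_\bullet)$ for a bounded complex $V_\bullet$ in $\cRep$.

\begin{lem}\label{lem:kron}
Up to direct summands, $\Perf(\Theta)/\mathcal U$ is equivalent to $\Perf(F)$, with $\Theta_1p_v$ and $\Theta_2p_v$ both corresponding to $Fp_v$.
\end{lem}

\begin{proof}
We first apply Lemma \ref{lem:recog} to $\Theta\to M_2(P)$ and $\cX=\{X(Ap_v,0)\}$. A module is local when its map $\tau$ is bijective, so $\binom PP$ is local.

Let $P_j$ be the span of the paths of length $j$. The cokernel $\binom{P/A}{P}$ of $\Theta_1\to\binom PP$ has an increasing filtration by length. Its factors are the modules $\binom{P_{j+1}}{P_j}$, $j\ge0$, with $\tau=0$, and these are direct sums of modules in $\cX$. The cokernel of $\Theta_2\to\binom PP$ is obtained by dropping the first factor.

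Thus $\Perf(\Theta)/\langle\cX\rangle$ is $\Perf(P)$ up to summands. By \eqref{eq:res}, the module $X(V,a)$ corresponds to the cone of $1-a$. By Lemma \ref{lem:lin}, these cones generate the same thick subcategory as the cones of all maps in $\Sigma$. Passing to the further quotient gives the result.
\end{proof}

\begin{prop}\label{prop:rep}
There are natural isomorphisms $\rRep_{n-1}\cong\rK_n(F)$ for all $n\in\Z$. If $\rK(P)\simeq0$, these groups are also isomorphic to $\Bla_{n-1}$.
\end{prop}

\begin{proof}
Lemma \ref{lem:kron} gives a fibre sequence $K(\cRep)\to K(\Theta)\to K(F)$. Setting all arrows equal to zero maps it to the corresponding sequence for the quiver with vertex set $E^0$ and no arrows. On the outer terms this map is the augmentation. On the middle term it is an equivalence, both sides being $K(A)\oplus K(A)$. Taking fibres proves the first assertion. The second follows from Lemma \ref{lem:lin}.
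\end{proof}

Composing with $F\to\Lambda$, we obtain the comparison maps
\[
\theta_n\colon\rRep_{n-1}\cong\rK_n(F)\longrightarrow\rK_n(\Lambda).
\]

\begin{theor}\label{thm:flat}
Suppose that $R$ is a filtered colimit of left coherent rings, or of right coherent rings. Then $P\to\Lambda$ is stably flat for every quiver $E$. This applies to every commutative ring $R$.
\end{theor}

\begin{proof}
Stable flatness is unchanged by passing to opposite rings, which replaces $(R,E)$ by $(R^{\rm op},\ol E)$. So we treat the left coherent case. We first prove:
\begin{itemize}
\item[$(*)$] If $d\colon V\to V'$ is a morphism in $\cRep$ and $dz=0$, then there is a morphism $g\colon V''\to V$ in $\cRep$ with $dg=0$ and $z\in g(V'')$.
\end{itemize}
The data in $(*)$ consist of finitely many matrices satisfying finitely many equations. They descend to a ring in the filtered system, and a solution there gives one over $R$ by extension of scalars. So assume that $R$ is left coherent. Then $Z=\ker d$ is finitely generated over $A$. Since $B$ is flat, $a(Z)\subseteq B\otimes_AZ$. Choose a surjection $g\colon V''\to Z$ with $V''$ finitely generated projective over $A$. Lift $ag$ along the surjection $B\otimes_AV''\to B\otimes_AZ$. The lift makes $V''$ an object of $\cRep$ and $g$ a morphism, which proves $(*)$.

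Fix $j\ge1$ and vertices $v,w$. Put $Y=\Theta_1p_w$, and form the triangle $\Gamma Y\to Y\to Y^{\rm loc}$ relative to $\mathcal U$. The second row of $Y$ is zero, so Lemma \ref{lem:kron} gives
\[
p_v(H_jF)p_w\cong\Hom(\Theta_2p_v[j],Y^{\rm loc})\cong\Hom(\Theta_2p_v[j],\Gamma Y[1]).
\]
A morphism in the last group factors through some $X(V_\bullet)$. The map $\Theta_2p_v[j]\to X(V_\bullet)$ is represented by a cycle $z\in p_vV_j$. By $(*)$, it factors through $X(V'')[j]$ for some $V''\in\cRep$. But
\[
\Hom(X(V'')[j],\Gamma Y[1])\cong\Hom(X(V'')[j],Y[1])=\Ext^{1-j}_\Theta(X(V''),Y).
\]
This group is zero for $j\ge2$. It is also zero for $j=1$, because $X(V'')$ is generated by its second row. Hence $H_jF=0$, and Lemma \ref{lem:derived} applies.

Finally, a commutative ring is the union of its finitely generated subrings, which are Noetherian.
\end{proof}

\section{Simple representations over a field}

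In this section $R=k$ is a field. A strongly connected component of $E$ with at least one arrow either is a single cycle or is not; in the second case we call it \emph{branched}. Let $c$ be the number of components that are cycles, and put
\[
\kappa=\sum_{G\ \rm branched}\max\{|k|,|G^1|,\aleph_0\}.
\]
Simple modules with prescribed division rings of endomorphisms are constructed in \cite{Anh}. We need their exact number.

\begin{lem}\label{lem:count}
Let $G$ be a branched component and let $D$ be a finite-dimensional division $k$-algebra. Up to isomorphism, there are exactly $\max\{|k|,|G^1|,\aleph_0\}$ simple objects $V\in\cRep$ which are supported on $G$, have some arrow acting nontrivially, and satisfy $\End(V)^{\rm op}\cong D$.
\end{lem}

\begin{proof}
An object supported on $G$ is given by finitely many matrices indexed by arrows of $G$. This gives the upper bound.

For the lower bound, fix $v\in G^0$. Let $\Pi$ be the set of nontrivial closed paths at $v$ which meet $v$ only at their ends. Then $p_v\Pb p_v$ is the free algebra on $\{\ol\gamma:\gamma\in\Pi\}$. Every arrow of $G$ lies on a member of $\Pi$. So $|\Pi|\ge2$, since $G$ is not a cycle, and $|G^1|\le\aleph_0|\Pi|$.

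Fix $\gamma_0\in\Pi$ and generators $c_2,\dots,c_h$ of the algebra $D$, with $h\ge2$. For $\gamma\in\Pi\setminus\{\gamma_0\}$, $n\ge h$ and $c_1\in k^\times$, make $Z=D^n$ a $p_v\Pb p_v$-module as follows. Let $\ol\gamma_0$ and $\ol\gamma$ act by the matrices
\[
\xi=\sum_{i<n}E_{i,i+1},\qquad\eta=\sum_{i\le h}c_iE_{ni},
\]
and let the other free generators act as zero.

We claim that $\xi$ and $\eta$ generate $M_n(D)$. The algebra they generate contains $E_{nn}=c_1^{-1}\eta\xi^{n-1}$, then $E_{in}=\xi^{n-i}E_{nn}$, and then $c_iE_{nn}=\eta E_{in}$. So it contains $DE_{nn}$. Since $\eta\xi^{j-1}\in c_1E_{nj}+\sum_{l>j}DE_{nl}$, it contains every $E_{nj}$, by descending induction on $j$. This proves the claim.

Thus $Z$ is simple and $\End(Z)^{\rm op}\cong D$. The module $Z$ determines $\gamma$. It also determines $n$ and $c_1$, since $n$ is the nilpotency index of $\xi$ and $\xi^{n-1}\eta\xi^{n-1}=c_1\xi^{n-1}$. The number of triples $(\gamma,n,c_1)$ is $\max\{|k|,|G^1|,\aleph_0\}$.

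Let $V$ be the quotient of $\Pb p_v\otimes_{p_v\Pb p_v}Z$ by its largest submodule annihilated by $p_v$. Then $p_vV=Z$. Every nonzero submodule of $V$ meets $Z$, and $Z$ generates $V$; so $V$ is simple. Restriction $\End(V)\to\End(Z)$ is injective, and it is surjective by functoriality.

It remains to see that $V\in\cRep$. The module $V$ is spanned by the spaces $\ol\alpha Z$, where $\alpha$ starts at $v$ and does not return to $v$. If $\alpha$ is not an initial segment of $\gamma_0$ or $\gamma$, then $p_v\Pb\ol\alpha Z=0$, and so $\ol\alpha Z=0$ in $V$. Hence $V$ is finite-dimensional, and only the arrows on $\gamma_0$ and $\gamma$ act nontrivially.
\end{proof}

\begin{prop}\label{prop:field}
For all $n\in\Z$,
\[
\rRep_n\cong\bigoplus_{f\ne x}K_n(k[x]/(f))^{(c)}\oplus\bigoplus_DK_n(D)^{(\kappa)}.
\]
Here $f$ runs over the monic irreducible polynomials, and $D$ over the isomorphism classes of finite-dimensional division $k$-algebras.
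\end{prop}

\begin{proof}
The category $\cRep$ is abelian and its objects have finite length. Its negative $K$-groups vanish, since it is Noetherian \cite{Sch}. For $n\ge0$, d\'evissage \cite[\S5]{Qui} gives $K_n(\cRep)=\bigoplus_VK_n(\End(V)^{\rm op})$, where $V$ runs over the simple objects. Those on which all arrows act as zero account for $K_n(A)$.

Any other simple object is generated by each of its nonzero elements, so its support is strongly connected. If the support lies in a component which is a cycle, then every arrow of that cycle acts bijectively. Such objects correspond to the simple $k[x,x^{-1}]$-modules, and give the first sum. Lemma \ref{lem:count} gives the second.
\end{proof}

\section{Failure of stable flatness}

Sheiham \cite{She} showed that killing all coefficients of a rational series need not kill the corresponding element of $\Lambda$. We reproduce this effect in higher homological degree, and arrange that a trace detects it.

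Fix $m\ge2$. Let $u\to U$ be a flat homomorphism of commutative rings. We define a ring $\Delta=\Delta(u,U)$ with orthogonal idempotents $f_0,\dots,f_m$, indexed modulo $m+1$. Its nonzero components are
\begin{gather*}
f_0\Delta f_0=u,\qquad f_i\Delta f_i=U\quad(1\le i\le m),\\
f_i\Delta f_{i+1}=U\quad(0\le i\le m),\qquad f_m\Delta f_1=U\otimes_uU,
\end{gather*}
with the evident bimodule structures. The product $f_m\Delta f_0\times f_0\Delta f_1\to f_m\Delta f_1$ is $(y,y')\mapsto y\otimes y'$. All other products of off-diagonal elements are zero.

Let $g_i$ be the element $1$ of $f_i\Delta f_{i+1}$. Then $\Delta$ is generated by $u\times U^m$ and the elements $g_i=f_ig_if_{i+1}$, subject to these relations:
\begin{equation}\label{eq:pres}
\begin{gathered}
g_0,g_m\text{ commute with }u,\qquad g_1,\dots,g_{m-1}\text{ commute with }U,\\
g_ig_{i+1}=0\quad(0\le i<m).
\end{gathered}
\end{equation}
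Indeed, these relations reduce every word to one of the listed components.

For a module $Y$ over $f_i\Delta f_i$, let $Y_{(i)}$ be the right $\Delta$-module $Y$ on which $f_i$ acts as the identity and the off-diagonal components act as zero. Reading off components, we get for $1\le i\le m$ an exact sequence
\begin{equation}\label{eq:long}
0\to Y\otimes_uf_0\Delta\to Y\otimes_Uf_m\Delta\to\dots\to Y\otimes_Uf_i\Delta\to Y_{(i)}\to0,
\end{equation}
whose maps are left multiplication by $g_m,\dots,g_i$, followed by the projection.

\begin{lem}\label{lem:Delta}
The inclusion $u\times U^m\to\Delta(u,U)$ induces an equivalence on $K$.
\end{lem}

\begin{proof}
Multiplication $\Delta f_0\otimes_uf_0\Delta\to\Delta f_0\Delta$ is bijective, and $f_0\Delta$ is flat over $u$. So $\Delta f_0\Delta\in\Loc(\Delta f_0)$. Lemma \ref{lem:recog} gives a fibre sequence $K(u)\to K(\Delta)\to K(\Delta/\Delta f_0\Delta)$. The last ring is triangular with diagonal $U^m$. Now compare with the sequence $K(u)\to K(u\times U^m)\to K(U^m)$.
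\end{proof}

For the rest of the section, let $\ell$ be a prime, $k=\mathbb F_\ell$, and
\[
R=\Delta(k,k[t]).
\]
Let $E$ consist of one vertex and one loop $x$, so that $P=R[x]$. Put $u=k[x]$ and $U=k[t,x]$, and define
\[
\fo=(1+xu)^{-1}u,\qquad\cO=(1+xU)^{-1}U,\qquad W=\cO/\fo[t].
\]
Note that $W\ne0$, because $1-tx$ is not a unit of $\fo[t]$.

\begin{lem}\label{lem:rings}
The algebra $R$ is finitely presented and has left and right global dimension at most $m+1$. Moreover,
\[
P=\Delta(u,U),\qquad\Lambda=\Delta(\fo,\cO),\qquad Q_R(E)=\Delta(k(x),\cO[x^{-1}]).
\]
\end{lem}

\begin{proof}
The presentation \eqref{eq:pres} is finite. Every right $R$-module has a finite filtration with factors of the form $Y_{(i)}$. For $i\ge1$, apply \eqref{eq:long} to $R$. Its leftmost term is projective, and the other terms of the resolution have projective dimension at most one. So $Y_{(i)}$ has projective dimension at most $m$. The kernel of $Y\otimes_kf_0R\to Y_{(0)}$ is $(Y\otimes_kk[t])_{(1)}$, so $Y_{(0)}$ has projective dimension at most $m+1$. The assignment $f_i\mapsto f_{-i}$, $g_i\mapsto g_{m-i}$ gives $R\cong R^{\rm op}$, which settles the left side.

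The formula for $P$ is clear. The elements of $u\times U^m$ with constant term $1$ belong to $\Sigma$. Inverting them gives $\Delta(\fo,\cO)$, because the commutation relations in \eqref{eq:pres} pass to inverses. This ring has a nilpotent ideal with quotient $\fo\times\cO^m$, in which $x$ lies in the Jacobson radical. So it inverts all of $\Sigma$, and it equals $\Lambda$. Finally, $Q_R(E)=\Lambda[x^{-1}]$ with $x$ central.
\end{proof}

\begin{prop}\label{prop:tor}
We have $\Tor_j^P(\Lambda,\Lambda)=0$ for $j\ne0,m$. The group $HH_0(\Lambda,\Tor^P_m(\Lambda,\Lambda))$ is a nonzero $\mathbb F_\ell$-vector space.
\end{prop}

\begin{proof}
Put $\Lambda_0=\fo\times\cO^m$ and $\Phi=\Lambda_0\otimes_{u\times U^m}P$. Then $\Phi$ is a flat right $P$-module. The map $\Phi\to\Lambda$ is bijective on all components but two. On the $(0,1)$ component it is the inclusion $\fo[t]\to\cO$. On the $(m,1)$ component it is the inclusion $\cO\otimes_\fo\fo[t]\to\cO\otimes_\fo\cO$. So there is an exact sequence of $\Lambda_0$-$P$-bimodules
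\[
0\longrightarrow\Phi\longrightarrow\Lambda\longrightarrow Y_{(1)}\longrightarrow0,\qquad Y=\Lambda f_0\otimes_\fo W.
\]

We compute $Y_{(1)}\Lo_P\Lambda$ from \eqref{eq:long}. The ring $\cO$ is a localization of $U$ and $W\otimes_U\cO=0$, so $Y\Lo_U\cO=0$. For $1\le i\le m$, the module $f_iP$ is flat over $U$ and $f_i\Lambda$ is a left $\cO$-module. Hence
\[
(Y\otimes_Uf_iP)\Lo_P\Lambda\simeq Y\Lo_Uf_i\Lambda=0.
\]
Both $f_0P$ and $f_0\Lambda$ are flat over $u$, so
\[
(Y\otimes_uf_0P)\Lo_P\Lambda\simeq Y\otimes_uf_0\Lambda.
\]
This last term sits in degree $m$ of \eqref{eq:long}. Since $\Phi$ is flat, $\Tor_j^P(\Lambda,\Lambda)=0$ for $j\ne0,m$, and
\[
M:=\Tor_m^P(\Lambda,\Lambda)\cong\Lambda f_0\otimes_\fo W\otimes_\fo f_0\Lambda
\]
as $\Lambda_0$-$\Lambda$-bimodules.

The groups $f_0\Lambda f_i$ and $f_0Mf_i$ vanish unless $i\in\{0,1\}$. The groups $f_i\Lambda f_0$ and $f_iMf_0$ vanish unless $i\in\{0,m\}$. Since $m\ge2$, for $\lambda\in\Lambda$ and $z\in M$ we get
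\[
f_0(\lambda z-z\lambda)f_0=(f_0\lambda f_0)(f_0zf_0)-(f_0zf_0)(f_0\lambda f_0).
\]
This is zero, because the two actions of $\fo$ on $f_0Mf_0=W$ agree. So $z\mapsto f_0zf_0$ induces a surjection $HH_0(\Lambda,M)\to W\ne0$.
\end{proof}

\section{The $K$-theory of the regular algebra}

We return to arbitrary $R$ and $E$. Besides \eqref{eq:AB}, Theorem 7.5 of \cite{AB10} presents the regular algebra as a localization of $\Pb$. That statement also holds over any ring.

\begin{prop}
If $E$ is row-finite, then $Q_R(E)$ is the universal localization of $\Pb$ at projective presentations of the objects of $\cRep$ which vanish at the sinks.
\end{prop}

\begin{proof}
Such an object $V$ is the cokernel of the standard monomorphism
\[
\partial_V\colon\bigoplus_e\Pb p_{r(e)}\otimes_Rp_{s(e)}V\to\Pb\otimes_AV,\qquad b\otimes z\mapsto b\ol e\otimes z-b\otimes\ol ez.
\]
Inverting $\partial_V$ for the objects $(Ap_v,0)$, $v\in E^0_{\rm reg}$, amounts to (CK1) and (CK2), and so gives $L$. Over $L$, the map $y\otimes z\mapsto(ye\otimes p_{s(e)}z)_e$ identifies $L\otimes_AV$ with the domain of $\partial_V$, and turns $\partial_V$ into $1-a$.

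In an arbitrary object of $\cRep$, the components at sinks form a subobject with $a=0$. So $1-a$ is invertible exactly when the corresponding map for the quotient is. Now use Lemma \ref{lem:lin}.
\end{proof}

\begin{theor}\label{thm:main}
Let $R$ be a ring, $E$ a quiver and $n\in\Z$.
\begin{enumerate}
\item There are decompositions, compatible with $L\to Q_R(E)$,
\begin{align*}
K_n(L_R(E))&\cong\pi_n\cH(R,E)\oplus\rK_n(\Pb)\oplus\rK_n(P),\\
K_n(Q_R(E))&\cong\pi_n\cH(R,E)\oplus\rK_n(\Pb)\oplus\rK_n(\Lambda).
\end{align*}
\item The map $\theta_n\colon\rRep_{n-1}\to\rK_n(\Lambda)$ is bijective for $n\le1$ and surjective for $n=2$. It is bijective for all $n$ if $R$ is commutative, or a filtered colimit of left coherent rings, or a filtered colimit of right coherent rings.
\item If $\rK(P)\simeq0$ and $\theta_n$ is bijective, then
\[
K_n(Q_R(E))\cong K_n(L_R(E))\oplus\Bla_{n-1}.
\]
This holds for all $E$ and $n$ when $R$ is regular Noetherian on one side.
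\item If $R=k$ is a field, then, in the notation of Section 5,
\[
K_n(Q_k(E))\cong K_n(L_k(E))\oplus\bigoplus_{f\ne x}K_{n-1}(k[x]/(f))^{(c)}\oplus\bigoplus_DK_{n-1}(D)^{(\kappa)}.
\]
\end{enumerate}
\end{theor}

\begin{proof}
Part (1) is Theorem \ref{thm:LS} for $S=P$ and $S=\Lambda$, using Lemma \ref{lem:adm}. Part (2) follows from Lemma \ref{lem:derived} and Theorem \ref{thm:flat}. The first assertion of (3) follows from (1) and Proposition \ref{prop:rep}.

For the second assertion we use the following result, due to Gersten \cite{Ger} and Waldhausen \cite{Wal1}, in the form given in the introduction of \cite{LT}. If $A$ is a right regular Noetherian ring and $B$ is a bimodule which is flat on the left, then $K(A)\to K(T_A(B))$ is an equivalence, where $T_A(B)$ is the tensor algebra. This result, or its opposite, gives $\rK(P)\simeq0$ for finite $E$. The general case follows by taking the colimit over finite subquivers.

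Part (4) follows from (1)--(3) and Proposition \ref{prop:field}.
\end{proof}

\begin{exem}
Let $k=\mathbb F_q$, and let $E$ have one vertex and two loops. Then $\cH(k,E)\simeq0$, $c=0$ and $\kappa=\aleph_0$. Quillen's computation of the $K$-theory of finite fields gives
\[
K_1(Q_k(E))\cong\Z^{(\N)},\qquad K_{2j}(Q_k(E))\cong\bigoplus_{d\ge1}\bigl(\Z/(q^{dj}-1)\bigr)^{(\N)}\quad(j\ge1),
\]
and all the other groups are zero.
\end{exem}

The last theorem shows that the range $n\le1$ in part (2) is the best possible for general rings. It also shows that finite global dimension alone does not suffice in part (3).

\begin{theor}\label{thm:counter}
For every prime $\ell$ and every $m\ge2$, there is a finitely presented $\mathbb F_\ell$-algebra $R$ of global dimension at most $m+1$ with the following properties.
\begin{enumerate}
\item Let $E$ be a single loop. Then $\rK(P)\simeq\rK(\Pb)\simeq0$, and
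\[
K_n(Q_R(E))\cong K_n(L_R(E))\oplus\Bla_{n-1}\qquad\text{for }n<m.
\]
However, $\Bla_{m-1}\cong\rRep_{m-1}$ has an element of order $\ell$, whereas $K_m(Q_R(E))$ has none.
\item For every quiver containing a loop, $\theta_m$ is not injective and $P\to\Lambda$ is not stably flat.
\end{enumerate}
\end{theor}

\begin{proof}
Take $R=\Delta(k,k[t])$ with $k=\mathbb F_\ell$, as in Section 6, and let $E$ be a single loop. Lemmas \ref{lem:Delta} and \ref{lem:rings}, with homotopy invariance for $k$ and $k[t]$, give $K(R)\simeq K(R[x])$. So the Nil terms vanish. By Proposition \ref{prop:tor} and Lemma \ref{lem:derived}, $\theta_n$ is bijective for $n<m$. Theorem \ref{thm:main}(3) then gives the formula in those degrees.

The subring $k\times k[t]^m$ of $R$ is commutative. By Theorem \ref{thm:flat}, the derived localization of its polynomial ring is $\Lambda_0=\fo\times\cO^m$. Functoriality gives maps
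\[
K(\Lambda_0)\longrightarrow K(F)\longrightarrow K(\Lambda),
\]
whose composite is an equivalence by Lemma \ref{lem:Delta}. In particular $K_{m+1}(F)\to K_{m+1}(\Lambda)$ is surjective. The exact sequence of Lemma \ref{lem:derived} now yields
\[
\ker\theta_m\cong HH_0\bigl(\Lambda,\Tor_m^P(\Lambda,\Lambda)\bigr).
\]
This is a nonzero $\mathbb F_\ell$-vector space, by Proposition \ref{prop:tor}. It is a subgroup of $\rRep_{m-1}$, which is isomorphic to $\Bla_{m-1}$ by Proposition \ref{prop:rep}.

On the other hand, Lemmas \ref{lem:Delta} and \ref{lem:rings} give
\[
K_m(Q_R(E))\cong K_m(k(x))\oplus K_m(\cO[x^{-1}])^m.
\]
The ring $\cO[x^{-1}]$ is a localization of $k(x)[t]$. The map $K_m(k(x))\to K_m(\cO[x^{-1}])$ is injective, since it remains so after passing to $k(x)(t)$. By Quillen's localization sequence, its cokernel embeds in a direct sum of groups $K_{m-1}(k')$, where the $k'$ are finite extensions of $k(x)$. The $K$-groups of a field of characteristic $\ell$ have no $\ell$-torsion, by Geisser and Levine \cite{GL}; see also \cite[Theorem VI.4.7]{Wei}. So $K_m(Q_R(E))$ has no element of order $\ell$. This proves (1).

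Now let $E$ be any quiver with a loop. Let $E'$ be the subquiver consisting of all the vertices and that one loop. The inclusion $P_R(E')\to P_R(E)$ has an augmented retraction, which kills the other arrows. So the map $\theta_m$ for $E'$ is a retract of the map $\theta_m$ for $E$. Isolated vertices contribute nothing to the reduced groups, so neither map is injective. By Lemma \ref{lem:derived}, the localization is not stably flat.
\end{proof}

\begin{remark}\label{rem:RS}
Let $E$ have one vertex and $\mu\ge1$ loops $x_i$, and let $F_\mu$ be the free group on the elements $1+x_i$. Then $\Lambda$ is the ring $\Sigma^{-1}R[F_\mu]$ of \cite{RS}; compare \cite{AD}. The standard bimodule resolution of $P$ induces that of $R[F_\mu]$. So $R[F_\mu]\Lo_PR[F_\mu]\simeq R[F_\mu]$, and hence
\[
\Tor_*^P(\Lambda,\Lambda)\cong\Tor_*^{R[F_\mu]}(\Lambda,\Lambda).
\]
The stable flatness hypothesis in \cite[Theorem 5(ii)]{RS} therefore holds for all the rings in Theorem \ref{thm:flat}. It fails, for every $\mu$, for the rings in Theorem \ref{thm:counter}.
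\end{remark}

\end{document}
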